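# Strong limit theorems for random walks among conductances with arbitrary upper tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the random walk among i.i.d. conductances $\mu_e\ge1$ on $\mathbb Z^d$, $d\ge3$, with no moment or regularity condition on their law. We approximate it almost surely, with a power saving in the error, by a Wiener process whose clock is the inverse of an independent, explicit subordinator. This gives a law of the iterated logarithm with exact constant for every such law. For regularly varying tails of index $-\alpha$, $0<\alpha<1$, we also obtain an integral test for the lower envelope of the maximal displacement.

## 1. Introduction and main results

Attach to the nearest neighbour edges of $\mathbb Z^d$ i.i.d. random variables $\omega=(\mu_e)$ with values in $[1,\infty)$. We identify an edge with the set of its two endpoints and put $\mu(x)=\sum_{e\ni x}\mu_e$. Given $\omega$, a particle starts at the origin and moves according to
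$$P\big(S(n+1)=y\mid S(n)=x\big)=\mu_{xy}/\mu(x),\qquad |x-y|=1 .$$
Let $X(t)$ be the same walk with its steps taken at the times of an independent Poisson process of rate one. Throughout, $d\ge3$.

The walk $X$ is a time change of the variable speed walk $Y$, which has generator $\mathcal Lf(x)=\sum_y\mu_{xy}(f(y)-f(x))$. Namely,
$$X(t)=Y(A^{-1}(t)),\qquad A(s)=\int_0^s\mu(Y(u))\,du .$$
We write $P_x,E_x$ for a walk started at $x$ in a fixed environment, and $\mathbf P,\mathbf E$ for the joint law of $\omega$ and the walk started at $0$. A $\mathbf P$-almost sure statement thus holds $P_0$-almost surely in almost every environment.

The basic facts about $Y$ are due to Barlow and Deuschel [3].

**Theorem A.** *For almost every $\omega$, the walk $Y$ does not explode, and its symmetric transition function satisfies $p_t(x,y)\le Ct^{-d/2}$ with a nonrandom $C$. Moreover, under $P_0$, $n^{-1/2}Y(n\,\cdot)$ converges in law to $\sigma W$, where $W$ is a standard $d$-dimensional Wiener process and $\sigma>0$ is nonrandom.*

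If $\mathbf E\mu_e=\infty$, edges of large conductance trap $X$ and make it subdiffusive. Barlow and Černý [2] found the limit for power tails.

**Theorem B.** *If $\mathbf P(\mu_e>u)\sim\kappa u^{-\alpha}$ with $0<\alpha<1$, then, for almost every $\omega$, $n^{-\alpha/2}X(n\,\cdot)$ converges in law to a multiple of a Wiener process time changed by the inverse of an independent $\alpha$-stable subordinator.*

The case $\alpha=1$ is treated in [4], and the planar case in [8]. These are results on convergence in law. Rates in the central limit theorem for $Y$ were obtained under uniform ellipticity in [19] and under moment conditions in [1].

As for almost sure behaviour, Duminil-Copin [11] proved a law of the iterated logarithm on percolation clusters. Kumagai and Nakamura [16] and Nakamura [20] derived such laws, with unidentified constants, from two-sided heat kernel bounds. Those bounds hold for $Y$, but the volume hypothesis of [16] fails for $S$ as soon as $\mathbf E\mu_e=\infty$. Kumagai and Nakamura also raised the problem of proving a strong approximation theorem for random conductance models, from which such laws would follow. We solve it for the present model, whatever the tail of $\mu_e$. When the mean is infinite, the approximation has to include the clock.

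Let $\nabla f(e)$ be the difference of $f$ across $e$, and define the capacity
$$c_e=\inf\Big\{\sum_{e'}\mu_{e'}|\nabla f(e')|^2:\ f=1\text{ on }e,\ f\text{ has finite support}\Big\}.$$
It does not depend on $\mu_e$. Write $(\mu,c)$ for $(\mu_e,c_e)$ at a fixed edge, and let $\xi$ be an independent exponential variable of mean one. Let $V$ be the compound Poisson subordinator with Lévy measure and Laplace exponent
$$\Pi(F)=d\,\mathbf E\big[c;\ 2\mu\xi/c\in F\big],\qquad \phi(\lambda)=d\,\mathbf E\,\frac{2\lambda\mu c}{c+2\lambda\mu}.\tag{1.1}$$
Put $\Lambda(t)=\inf\{s:V(s)>t\}$. For a path $f$ we write $f^*(t)=\sup_{s\le t}|f(s)|$.

**Theorem 1.1.** *There is $\delta=\delta(d)>0$ such that, for every law of $\mu$ on $[1,\infty)$, the pair $(\omega,X)$ can be coupled with independent processes $W$ and $V$ in such a way that, almost surely as $t\to\infty$,*
$$|X(t)-\sigma W(\Lambda(t))|=O\big(\Lambda(t)^{1/2-\delta}\big),\qquad X^*(t)\sim\sigma W^*(\Lambda(t)).\tag{1.2}$$
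*If*
$$\mathbf E(\log\mu)^k<\infty\quad\text{for all }k\ge1,\tag{1.3}$$
*then $(W,V)$ can also be taken independent of $\omega$.*

Condition (1.3) holds whenever $\mu$ has a moment of some positive order. Under it the approximation is valid in almost every fixed environment, so Theorem 1.1 contains Theorem B.

Our second result gives the upper envelope. For large $t$ put
$$\ell(t)=\log\log\frac1{\phi(1/t)},\qquad \psi(t)=\inf_{\lambda>0}\frac{\lambda t+\ell(t)}{\sqrt{2\phi(\lambda)}} .$$

**Theorem 1.2.** *For every law of $\mu$ on $[1,\infty)$,*
$$\limsup_{t\to\infty}\frac{|X(t)|}{\psi(t)}=\limsup_{n\to\infty}\frac{|S(n)|}{\psi(n)}=\sigma\quad\text{a.s.}$$

**Corollary 1.1.** *If $\mathbf P(\mu>u)\sim\kappa u^{-\alpha}$ with $0<\alpha<1$, then almost surely*
$$\limsup_{n\to\infty}\frac{|S(n)|}{n^{\alpha/2}(\log\log n)^{1-\alpha/2}}=\frac{\sigma\sqrt{2/\kappa_\alpha}}{\alpha^{\alpha/2}(2-\alpha)^{1-\alpha/2}},\qquad \kappa_\alpha=d\kappa\,2^\alpha\frac{\pi\alpha}{\sin\pi\alpha}\,\mathbf Ec^{1-\alpha}.$$
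*In the three cases $\mathbf E\mu<\infty$, $\mathbf P(\mu>u)\sim\kappa/u$ and $\mathbf P(\mu>u)\sim\kappa/\log u$, the function $\psi(t)$ is asymptotic, respectively, to*
$$\Big(\frac{t\log\log t}{d\,\mathbf E\mu}\Big)^{1/2},\qquad\Big(\frac{t\log\log t}{d\kappa\log t}\Big)^{1/2},\qquad\Big(\frac{\log t}{2d\kappa\,\mathbf Ec}\Big)^{1/2}\log\log\log t .$$

For the lower envelope we have an integral test.

**Theorem 1.3.** *Let $\mathbf P(\mu>t)$ be regularly varying with index $-\alpha$, $0<\alpha<1$, and let $\beta$ be positive and nonincreasing. Then almost surely*
$$\liminf_{t\to\infty}\frac{\mathbf P(\mu>t)^{1/2}X^*(t)}{\beta(t)}=\begin{cases}0&\text{if }\int_1^\infty\beta^2(t)\,dt/t=\infty,\\ \infty&\text{otherwise.}\end{cases}$$
*The same holds for $S$.*

For a Wiener process run with an independent Brownian local time, which corresponds to $\alpha=1/2$, this test is due to Csáki, Csörgő, Földes and Révész [10]. They transferred it to the comb walk by an approximation of the type (1.2). Laws of the iterated logarithm for the limit process of Theorem B were given by Nane [21].

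To prove Theorem 1.1 we couple the increments of $(Y,A)$ block by block, in the manner of Berkes and Philipp [5]. As in [2], large conductances are separated from the rest. The randomness of the clock comes from so few blocks that their spatial increments are negligible, and this produces the independence of $W$ and $V$. A device of this kind was used for local times in [9]. Transience is used throughout, so the plane is not covered, and we do not try to optimize $\delta$.

Section 2 collects the tools, and Sections 3–5 contain the proofs.

## 2. Preliminaries

Constants $C$ may depend on $d$ and on the law of $\mu$. For a signed measure put $\|\nu\|=\sup_F|\nu(F)|$. The exponential law of mean $a$ is denoted by $\mathrm{Exp}(a)$. Differentiating its density gives
$$\|\mathrm{Exp}(a)-\mathrm{Exp}(a')\|\le|\log(a/a')|.\tag{2.1}$$

Let $\tau_x$ be the shift of the environment. Since $p_t$ is symmetric, the process $\omega_s=\tau_{Y(s)}\omega$ is stationary and reversible under $\mathbf P$. More precisely, the environment and the path seen from $Y(t)$, forwards or backwards in time, have the same law as those seen from $Y(0)$.

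We use the following inequality of Kipnis–Varadhan type [15, Lemma 2.4].

**Theorem C.** *For a stationary reversible Markov process $(\eta_s)$ with Dirichlet form $\mathcal D$, and for $F\in L^2$,*
$$\mathbf E\sup_{s\le t}\Big(\int_0^sF(\eta_u)\,du\Big)^2\le Ct\,\sup_G\{2\mathbf E[FG]-\mathcal D(G)\},$$
*where $C$ is an absolute constant.*

The comparison with unit conductances in the next proof is taken from [18].

**Lemma 2.1.** *If $F$ depends only on the edges within distance $r\ge1$ of the origin, then*
$$\mathbf E\sup_{s\le t}\Big(\int_0^s(F(\omega_u)-\mathbf EF)\,du\Big)^2\le Ctr^d\,\mathbf EF^2 .$$

**Proof.** By Fatou's lemma and $\mu_e\ge1$,
$$\mathcal D(G)=\lim_{s\downarrow0}\frac1{2s}\mathbf E(G(\omega_s)-G(\omega))^2\ge\frac12\sum_{|z|=1}\mathbf E(G\circ\tau_z-G)^2 .$$
So the supremum in Theorem C, for $F-\mathbf EF$, is at most its value for unit jump rates. That value is $\sum_xg^0(x)\operatorname{Cov}(F,F\circ\tau_x)$, where $g^0$ is the Green function of the simple walk. Here $g^0$ is bounded and at most $Cr^d$ terms are nonzero. $\Box$

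Fix $a_0$ with $2d\,\mathbf P(\mu>a_0)<1$. Let $D(x)$ be the cluster of $x$ formed by the edges of conductance greater than $a_0$, and put $D_e=D(x)\cup D(y)$ for $e=\{x,y\}$. The set $D_e$ does not depend on $\mu_e$. By comparison with a subcritical branching process, $|D_e|$ has an exponential tail. Comparison with unit conductances and the test function $1_{D_e}$ give
$$0<c_0\le c_e\le2da_0|D_e|$$
with a nonrandom $c_0$. In particular $c$ has all moments.

**Lemma 2.2.** *For $k\ge2$ and $t\ge1$ we have $\mathbf EY^*(t)^k\le C_kt^{k/2}$.*

**Proof.** We use the forward–backward decomposition of [17]. Let $f(x)$ be the barycentre of $D(x)$. Since $f$ changes only across edges of conductance at most $a_0$, each sum $\sum_y\mu_{0y}|f(y)-f(0)|^j$, $j\ge1$, has all moments. By stationarity and the Burkholder–Rosenthal inequality, the martingale
$$M(s)=f(Y(s))-f(0)-\int_0^s\mathcal Lf(Y(u))\,du$$
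satisfies $\mathbf EM^*(t)^k\le C_kt^{k/2}$. So does the corresponding martingale $\widehat M$ of the path reversed at $t$. Except at jump times,
$$2(f(Y(s))-f(0))=M(s)+\widehat M(t-s)-\widehat M(t).$$
Finally, $|x|\le2|f(x)|+2\sup_y(|D(y)|-|y|/2)$, and the supremum has all moments. $\Box$

We say that $Y$ *visits* $e$ at time $s$ if $Y(s)\in e$. Let $H_e$ be the first such time, and put
$$L_e(t)=\int_0^t1\{Y(s)\in e\}\,ds,\qquad h_e(z)=P_z(H_e<\infty),\qquad g=\int_0^\infty p_s\,ds .$$
Thus $A(t)=\sum_e\mu_eL_e(t)$. The equilibrium measure $\rho_e=-\mathcal Lh_e$ is supported on $e$. Its mass and the energy of $h_e$ both equal $c_e$, and $h_e(z)=\sum_{x\in e}g(z,x)\rho_e(x)$. Hence
$$P_z(Y\text{ visits }e\text{ in }[t,\infty))=\sum_{x\in e}\rho_e(x)\int_t^\infty p_s(z,x)\,ds\le Cc_e(1+t)^{-1/2}.\tag{2.2}$$

**Lemma 2.3.** *For a function $w\ge0$, $k\ge0$ and an integer $t\ge1$,*
$$\mathbf E\sum_ew(\mu_e)c_e^k\,1\{H_e\le t\}\le C_kt\,\mathbf Ew(\mu),\tag{2.3}$$
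$$\mathbf E\sum_ew(\mu_e)\,1\{Y\text{ visits }e\text{ both in }[0,t]\text{ and in }[t,\infty)\}\le Ct^{1/2}\,\mathbf Ew(\mu).\tag{2.4}$$

**Proof.** For $x\in e$ we have $1=h_e(x)\le c_eg(x,x)$. By Theorem A, $\int_0^Tp_s(x,x)\,ds\ge1/(2c_e)$ for $T=Cc_e^2\ge1$. As $p_s(x,x)$ is nonincreasing, $\int_0^1p_s(x,x)\,ds\ge1/(Cc_e^3)$. The strong Markov property now gives
$$P_0(j\le H_e\le j+1)\le Cc_e^3\,E_0[L_e(j+2)-L_e(j)].$$
By stationarity and the independence of $\mu_e$ and $c_e$,
$$\mathbf E\sum_ew(\mu_e)c_e^k\,1\{j\le H_e\le j+1\}\le C_k\mathbf Ew(\mu).$$
Summing over $0\le j<t$ proves (2.3). For (2.4), apply (2.2) at time $H_e$ before summing. This supplies the factor $Cc_e(t-j)^{-1/2}$. $\Box$

**Lemma 2.4.** *For $x\in e$ we have $\|P_x(L_e(\infty)\in\cdot)-\mathrm{Exp}(2/c_e)\|\le c_e/\mu_e$.*

**Proof.** Observed only while it is in $e=\{x,y\}$, the walk is a two-state chain with a symmetric jump rate $a\ge\mu_e$ and killing rates $\rho_e(x),\rho_e(y)$. Let $u_x(t),u_y(t)$ be the probabilities of its two states. Its lifetime $L_e(\infty)$ has density $f=\rho_e(x)u_x+\rho_e(y)u_y$.

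The difference $v=u_x-u_y$ satisfies $|v'+2av|\le f$ and $v(0)=1$, so $\int|v|\le1/a$. The sum $u=u_x+u_y$ satisfies $-u'=f=c_eu/2+r$ with $|r|\le c_e|v|/2$. Solving this equation with $u(0)=1$ gives
$$\int_0^\infty\Big|f(t)-\frac{c_e}2e^{-c_et/2}\Big|\,dt\le2\int|r|\le c_e/a.\qquad\Box$$

## 3. Proof of Theorem 1.1

Put $\delta_0=1/(88(d+2))$ and $\delta_1=1/(6d+8)$. We first treat the displacement in one block. The variance estimate below follows the approach of Gloria and Otto [13], with an additional bound on currents that removes the need for moments.

**Lemma 3.1.** *Let $\zeta$ be an independent standard normal vector. If $n$ is a power of two, then*
$$\mathbf E\big\|P_0(Y(n)+n^{1/2-\delta_0}\zeta\in\cdot)-\mathcal N(0,n\sigma^2I)\big\|\le Cn^{-\delta_0}.$$

**Proof.** Let $T$ be an independent exponential time of mean $m\ge2$. Put $G=(1/m-\mathcal L)^{-1}$ and $u(x)=E_xe^{i\theta\cdot Y(T)}$. Then $|u|\le1$ and $|\mathcal Lu|\le2/m$. We claim that, uniformly in $\theta\in\mathbb R^d$,
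$$\operatorname{Var}u(0)\le Cm^{-1/4}.\tag{3.1}$$

The martingale $u(Y(s))-u(0)-\int_0^s\mathcal Lu(Y(t))\,dt$ is bounded by $4$ on $[0,m]$. Also, $|u(x+z)-u(x)|$ is a function of $\tau_x\omega$ and $z$. Computing the expected quadratic variation therefore gives
$$m\sum_{|z|=1}\mathbf E\,\mu_{0z}|u(z)-u(0)|^2\le16.$$
Let $\bar u$ be the average of $u$ over a cube $B\ni0$ with $r^d$ sites. Summing along lattice paths, we get
$$\mathbf E|u(0)-\bar u|^2\le Cr^2/m.\tag{3.2}$$

Next we show that
$$\mu_e|\nabla u(e)|\le C|D_e|.\tag{3.3}$$
Taking real and imaginary parts, suppose that $u$ is real, $e=\{x,y\}$ and $u(x)>u(y)$. Sum $-\mathcal Lu$ over $\{z\in D_e:u(z)\ge u(x)\}$. The result is the total current leaving this set, and it is at most $|D_e|$. The currents into the rest of $D_e$, including the one through $e$, are nonnegative. There are at most $2d|D_e|$ other currents, each of size at most $2a_0$. This proves (3.3).

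Put $v=r^{-d}G1_B$. By Theorem A,
$$\sum_e|\nabla v(e)|^2\le r^{-d}\sum_{x\in B}v(x)\le\sup v\le\int_0^\infty\min(r^{-d},Ct^{-d/2})\,dt\le C/r.\tag{3.4}$$
Replace one conductance $\mu_e$ by an independent copy $\mu'_e$, and mark the new quantities by primes. The resolvent identity gives
$$\bar u-\bar u'=(\mu'_e-\mu_e)\nabla v(e)\nabla u'(e).$$
If $\mu'_e>\mu_e$, then (3.3) for $u'$ bounds this in modulus by $C|D_e||\nabla v(e)|$. By symmetry only this case is needed in the Efron–Stein inequality. Thus
$$\operatorname{Var}\bar u\le C\,\mathbf E\sum_e|D_e|^2|\nabla v(e)|^2 .$$
By (3.4), the edges with $|D_e|\le C_1\log m$ contribute at most $C(\log m)^2/r$. For the other edges use $|\nabla v(e)|^2\le C(v(x)+v(y))$ and the stationarity identity $\mathbf E\sum_xv(x)F(\tau_x\omega)=m\,\mathbf EF$. They contribute at most $C/m$ if $C_1$ is large. Together with (3.2), the choice $r=\lceil m^{1/3}\rceil$ proves (3.1).

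Let $\chi(\theta)=\mathbf Eu(0)$, let $T_k$ be a sum of $k$ independent copies of $T$, and put $n=km$. Telescoping with the Markov property, stationarity and (3.1) gives
$$\mathbf E|E_0e^{i\theta\cdot Y(T_k)}-\chi(\theta)^k|\le Ckm^{-1/8}.$$
By Lemma 2.2,
$$\mathbf E|Y(T_k)-Y(n)|\le C\,\mathbf E(1+|T_k-n|)^{1/2}\le Cn^{1/2}k^{-1/4}.$$
By lattice symmetry and Lemma 2.2, the vector $Y(T)/\sqrt m$ has, under $\mathbf P$, mean zero, a covariance matrix $\sigma_m^2I$, and third moments bounded in $m$. Taylor expansion of $\chi$ now yields
$$\mathbf E\big|E_0e^{i\theta\cdot Y(n)/\sqrt n}-e^{-\sigma_m^2|\theta|^2/2}\big|\le C(1+|\theta|)^3(km^{-1/8}+k^{-1/4}).\tag{3.5}$$

Take powers of two with $k\asymp m^{1/10}$. Comparing (3.5) for $(m,2k)$ and $(2m,k)$ at $|\theta|=1$ gives $|\sigma_{2m}^2-\sigma_m^2|\le Cm^{-1/40}$. So $\sigma_m^2$ converges at this rate, and its limit is $\sigma^2$ by Theorem A. Hence (3.5) holds with $\sigma$ in place of $\sigma_m$ and right-hand side $C(1+|\theta|)^3n^{-1/44}$.

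Let $\varepsilon=n^{-\delta_0}$. By Fourier inversion, the expected uniform distance between the $P_0$-density of $Y(n)/\sqrt n+\varepsilon\zeta$ and the density of $\mathcal N(0,(\sigma^2+\varepsilon^2)I)$ is at most $Cn^{-1/44}\varepsilon^{-d-3}=C\varepsilon^{d+1}$. Integrate over the ball of radius $1/\varepsilon$. Outside it, both laws have expected mass $O(\varepsilon^2)$. Changing the variance to $\sigma^2$ costs another $O(\varepsilon^2)$. $\Box$

We turn to the clock. Write $q_e(z)=P_z(H_e\le n)$ and $q_e=q_e(0)$. The law of the walk stopped at $H_e$ does not depend on $\mu_e$, so neither does $q_e(z)$.

**Lemma 3.2.** *Let $K_a$, $a>0$, be probability measures on $(0,\infty)$ with $\|K_a-K_{a'}\|\le|\log(a/a')|$. Then, with $C$ independent of this family,*
$$\mathbf E\Big\|\sum_eq_eK_{c_e}-nd\,\mathbf E[cK_c]\Big\|\le Cn^{1-\delta_1}.$$

**Proof.** By the identity in (2.2), the difference $q_e-\sum_{x\in e}\rho_e(x)\int_0^np_s(0,x)\,ds$ is the probability of visiting $e$ both in $[0,n]$ and in $[n,\infty)$. By (2.4) we may therefore, at an expected cost $Cn^{1/2}$, replace the sum in the lemma by
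$$E_0\int_0^n\Phi(\omega_s)\,ds,\qquad\Phi=\sum_{e\ni0}\rho_e(0)K_{c_e}.$$
Translation invariance gives $\mathbf E\Phi=d\,\mathbf E[cK_c]$.

We now localize $\Phi$. Let $c'_e$ and $\rho'_e\ge\rho_e$ be the capacity and equilibrium measure for the walk killed on leaving $B=\{z:\operatorname{dist}(z,e)\le r\}$. Put $\Gamma=\sup_{x\in e,\,z\notin B}g(x,z)$. Splitting the integral for $g$ at time $r$ and using Lemma 2.2 with $k=4$, we get
$$\mathbf E\Gamma\le2r\,\mathbf P(Y^*(r)>r)+Cr^{-1/2}\le Cr^{-1/2}.$$
Let $\eta=\sup_{z\notin B}h_e(z)\le c_e\Gamma$. The test function $(h_e-\eta)_+/(1-\eta)$ shows that $(1-\eta)^2c'_e\le c_e$, an inequality that is trivial if $\eta=1$. Thus
$$0\le1/c_e-1/c'_e\le2\Gamma.\tag{3.6}$$

For an integer $j\ge1$ take $r=j^6$, and put
$$\Phi'=\sum_{e\ni0}1\{c'_e\le j\}\,\rho'_e(0)\,K_{\lceil jc'_e\rceil/j}.$$
If $c'_e\le j$, the terms of $\Phi$ and $\Phi'$ belonging to $e$ differ in norm by at most $2(c'_e-c_e)+1/j\le4j^2\Gamma+1/j$. If $c'_e>j$, they differ by at most $c_e$, and (3.6) gives $c_e\le c_e1\{c_e>j/2\}+j^2\Gamma$. Hence $\mathbf E\|\Phi-\Phi'\|\le C/j$.

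We can write $\Phi'=\sum_{i=1}^{j^2}F_iK_{i/j}$, where $0\le F_i\le2dj$ and $F_i$ depends only on edges within distance $Cj^6$ of the origin. Applying Lemma 2.1 to each $F_i$ bounds the expectation in the lemma by $C(n/j+j^{3d+3}n^{1/2})$. Take $j=\lceil n^{\delta_1}\rceil$. $\Box$

Given $b$, call $e$ *large* if $\mu_e>b$, and put
$$p=\mathbf P(\mu>b),\qquad\Pi_b(F)=d\,\mathbf E[c;\ \mu>b,\ 2\mu\xi/c\in F].$$
Let $\nu_{n,b}$ be the compound Poisson law with Lévy measure $n\Pi_b$. Let $\mathcal G_t$ be generated by the path of $Y$ up to time $t$ and the conductances of the edges it has visited.

**Lemma 3.3.** *Let $n,t$ be integers with $1\le t\le n^{3/2}$, and suppose that $b\ge n$ and $np\le1$. Put*
$$Z=\sum_{e\text{ large}}\mu_e\big(L_e(t+n)-L_e(t)\big).$$
*Then*
$$\mathbf E\|\mathbf P(Z\in\cdot\mid\mathcal G_t)-\nu_{n,b}\|\le C\big((np)^{3/2}+n^{-\delta_0}\big).$$
*Under (1.3), this also holds with $\mathcal G_t\vee\sigma(\omega)$ in place of $\mathcal G_t$.*

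**Proof.** Assume $p>0$. It suffices to compare the measures on $(0,\infty)$, where $\nu_{n,b}$ is within $C(np)^2$ of $n\Pi_b$.

*Step 1: reduction to one large edge.* Let $R$ and $J$ count, respectively, all edges and the large edges with $H_e\le n$. Splitting $[0,n]$ into unit intervals and using Lemma 2.2 gives $\mathbf ER^2\le Cn^2$. We have
$$J(J-1)\le2\sum_e1\{\mu_e>b\}\,1\{H_e\le n\}\,\#\{e'\ne e\text{ large}:H_{e'}\le H_e\}.$$
In each summand the first factor is independent of the product of the others. Hence $\mathbf EJ(J-1)\le2p\,\mathbf E[RJ]$, and similarly $\mathbf EJ=p\,\mathbf ER$. By Cauchy–Schwarz, $\mathbf EJ^2\le Cnp(1+(\mathbf EJ^2)^{1/2})$. It follows that
$$\mathbf EJ^2\le Cnp,\qquad\mathbf EJ(J-1)\le C(np)^{3/2}.\tag{3.7}$$

For Borel sets $F\subset(0,\infty)$ let $J_F$ count the large edges with $\mu_eL_e(n)\in F$, and define
$$m^\omega=\sum_{e\text{ large}}q_e\,\mathrm{Exp}(2\mu_e/c_e).$$
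For the edges with $H_e\le n$, replace $L_e(n)$ by $L_e(\infty)$ using (2.4). Then apply Lemma 2.4 at time $H_e$, and sum its errors by (2.3). This gives
$$\mathbf E\sup_F|E_0J_F-m^\omega(F)|\le Cpn^{1/2}+Cnp/b\le Cn^{-1/2}.\tag{3.8}$$
The indicator of $\{\sum_{e\text{ large}}\mu_eL_e(n)\in F\}$ differs from $J_F$ by at most $J(J-1)$. By the Markov property and stationarity,
$$\mathbf E\sup_F|\mathbf P(Z\in F\mid\mathcal G_t,\omega)-m^{\omega_t}(F)|\le C\big((np)^{3/2}+n^{-1/2}\big).\tag{3.9}$$

*Step 2: averaging over unseen conductances.* Let $\mathcal G$ be a $\sigma$-field, and let a site $z$ and a set of edges $\mathcal S$ be $\mathcal G$-measurable. Assume that $\tau_z\omega$ has the law of $\omega$. Assume also that, on $\{e\notin\mathcal S\}$, the conditional law of $\mu_e$ given $\mathcal G$ and the other conductances is its original law.

Let $K_a$ be the law of $2\mu\xi/a$ given $\mu>b$. By (2.1), Lemma 3.2 applies to this family, and $pd\,\mathbf E[cK_c]=\Pi_b$. For $e\notin\mathcal S$, integrating out $\mu_e$ turns the term of $m^{\tau_z\omega}$ belonging to $e$ into $pq_e(z)K_{c_e}$. Consequently, with $w(u)=p+1\{u>b\}$,
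$$\mathbf E\big\|\mathbf E[m^{\tau_z\omega}\mid\mathcal G]-n\Pi_b\big\|\le Cn^{-\delta_1}+\mathbf E\sum_{e\in\mathcal S}w(\mu_e)q_e(z).\tag{3.10}$$

The assumptions hold for $\mathcal G=\mathcal G_t$, $z=Y(t)$ and $\mathcal S=\{e:H_e\le t\}$. By (2.4), the last term of (3.10) is then at most $Cpt^{1/2}\le Cn^{-1/4}$. With (3.9), this proves the first assertion.

*Step 3: fixing the environment.* We use independent walks in a common environment, an idea due to Bolthausen and Sznitman [7]. Take $M=\lceil n^{1/6}\rceil$ copies of $Y$ on $[0,n]$, independent given $\omega$. Let $\mathcal S$ be the set of edges they visit, let $\mathcal G$ be generated by their paths and the conductances in $\mathcal S$, and let $z=0$. The assumptions of Step 2 hold again.

By (2.2), $q_e^2\le P_0(H_e\le T)+Cc_eq_eT^{-1/2}$. Taking $T=\lceil n^{2/3}\rceil$ and using (2.3), we bound the last term of (3.10) by
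$$M\,\mathbf E\sum_ew(\mu_e)q_e^2\le CMp\,n^{2/3}\le Cn^{-1/6}.$$
For a fixed $F$, the average of $J_F$ over the copies is $\mathcal G$-measurable. By (3.7) and (3.8) it is within $Cn^{-1/12}$ of $m^\omega(F)$ in $L^1$. Hence so is $\mathbf E[m^\omega(F)\mid\mathcal G]$, with twice the constant. Now (3.10) gives
$$\sup_F\mathbf E|m^\omega(F)-n\Pi_b(F)|\le Cn^{-\delta_1}.\tag{3.11}$$

It remains to move the supremum inside the expectation. Both measures are mixtures of exponential laws, with expected mass at most $C$. On the logarithmic scale every exponential density is a translate of one function of bounded variation. Averaging these densities over the intervals $(i/j,(i+1)/j]$ therefore changes the measures by at most $C/j$ in expected norm. Apply (3.11) to the $j^2$ intervals that make up $(1,e^j]$, and to $O=(0,1]\cup(e^j,\infty)$. We obtain
$$\mathbf E\|m^\omega-n\Pi_b\|\le C/j+Cj^2n^{-\delta_1}+2n\Pi_b(O).$$
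Here $n\Pi_b((0,1])\le Cnp/b\le C/n$, while (1.3) gives $\Pi((e^j,\infty))\le C_kj^{-k}$ for every $k$. Take $j=\lceil n^{\delta_1/3}\rceil$ and $k$ large. Since $\delta_1/3\ge\delta_0$, the second assertion follows from (3.9). $\Box$

**Proof of Theorem 1.1.** Put $\gamma=\delta_0/16$. For each power of two $N\ge N_0$, with $N_0$ large, let $n$ be the smallest power of two with $n\ge N^{1-4\gamma}$. Define $b=b_N$ by
$$\phi(1/b)=N^{\gamma-1}.$$
Then $b_N$ increases with $N$. Since $c\ge c_0$, we have $\mathbf E\min(\lambda\mu,1)\le C\phi(\lambda)$. Consequently
$$b\ge C^{-1}N^{1-\gamma}\ge n,\qquad np\le CN^{-3\gamma}\le1,\qquad\mathbf E[\mu^2;\mu\le b]\le Cb^2N^{\gamma-1}.\tag{3.12}$$
Also $2N\le n^{3/2}$ and $n^{-\delta_0}\le N^{-8\gamma}$. Divide $[N,2N]$ into blocks of length $n$. There are at most $N^{4\gamma}$ of them.

*The coupling.* For a block $[t,t+n]$, take $Z$ as in Lemma 3.3, and put
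$$\Theta=Y(t+n)-Y(t)+n^{1/2-\delta_0}\zeta$$
with a fresh normal vector $\zeta$. We treat the blocks in order. At each block we condition on the past, meaning $\mathcal G_t$ and the auxiliary variables already used. Under (1.3) the past includes $\omega$ as well.

Using fresh independent uniform variables, first couple $Z$ maximally with a variable $Z'$ of law $\nu_{n,b}$. Then, conditioning also on $Z'$, couple $\Theta$ maximally with a vector $\Theta'$ of law $\mathcal N(0,n\sigma^2I)$. Thus $\Theta'$ and $Z'$ are independent of each other and of the past. The extra conditioning on $Z'$ increases the failure probability of the second coupling by at most $2\mathbf P(Z'>0)\le Cnp$. By Lemmas 3.1 and 3.3, stationarity and convexity of the norm,
$$\mathbf P(Z\ne Z')\le CN^{-9\gamma/2},\qquad\mathbf P(\Theta\ne\Theta')\le CN^{-3\gamma}.\tag{3.13}$$

Mark each jump of $V$ by the value of $\mu$ in (1.1), and call a jump in $[N,2N]$ large if its mark exceeds $b_N$. For independent $W$ and $V$, the block increments of $\sigma W$ and the block sums of large jumps of $V$ have exactly the joint law of our sequence $(\Theta',Z')$. Sampling from the conditional law given this sequence, we construct independent $W$ and $V$ with these increments and sums. Under (1.3) they are independent of $\omega$.

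*The spatial error.* By (3.13), Lemma 2.2 and Hölder's inequality with exponents $4$ and $4/3$,
$$\mathbf E|Y(t+n)-Y(t)-\Theta'|\le Cn^{1/2}N^{-9\gamma/4}.$$
The sum over the blocks in $[N,2N]$ is at most $CN^{1/2-\gamma/4}$. By Lemma 2.2 with $k=5$, the probability that $Y$ oscillates by more than $n^{1/2}N^\gamma$ in one of these blocks is at most $CN^{-\gamma}$, and the same is true of $W$. Markov's inequality and the Borel–Cantelli lemma give
$$\sup_{s\le N}|Y(s)-\sigma W(s)|=O(N^{1/2-\gamma/5})\quad\text{a.s.}\tag{3.14}$$

*The clock error.* By (3.13), almost surely $Z=Z'$ in all but finitely many blocks. On $[N,2N]$, the remaining parts of $A$ and $V$ both have mean $2d\,\mathbf E[\mu;\mu\le b]$ per unit time. Apply Lemma 2.1 to $F=\sum_{e\ni0}\mu_e1\{\mu_e\le b\}$, and Doob's inequality to the remaining part of $V$. By (3.12), the maximal deviations from this common mean have second moments at most
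$$CN\,\mathbf E[\mu^2;\mu\le b]\le Cb^2N^\gamma .$$
Almost surely they are eventually at most $b_NN^{2\gamma/3}$. Summing over the scales and using the monotonicity of $b_N$, we get
$$A(s)-V(s)=O(b_NN^{2\gamma/3})\quad\text{a.s.},\tag{3.15}$$
uniformly over the block endpoints $s\in[N,2N]$.

This error is absorbed by a small shift of time. With $\Delta=\lceil N^{1-\gamma/4}\rceil$,
$$\mathbf P(V(\Delta)\le bN^{7\gamma/10})\le\exp\big(N^{7\gamma/10}-\Delta\phi(1/b)\big)\le\exp\big(N^{7\gamma/10}-N^{3\gamma/4}\big).$$
A union bound and (3.15) show that, almost surely for large $N$, every block endpoint $s\in[N,2N]$ satisfies
$$V(s-\Delta)<A(s)<V(s+\Delta).$$
By monotonicity, if $A^{-1}(t)\in[N,2N]$, then
$$|\Lambda(t)-A^{-1}(t)|\le n+\Delta\le2\Delta .$$

Almost surely, the oscillation of $W$ over intervals of length $2\Delta$ in $[0,3N]$ is $O((\Delta\log N)^{1/2})$. Together with (3.14), this proves the first part of (1.2) with $\delta=\gamma/9$. It gives the same bound for $X^*(t)-\sigma W^*(\Lambda(t))$, because $X^*(t)=Y^*(A^{-1}(t))$. By Chung's law of the iterated logarithm, $W^*(s)\ge s^{1/2-\delta/2}$ for all large $s$. The second part of (1.2) follows. $\Box$

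## 4. Proof of Theorem 1.2 and Corollary 1.1

As in Bertoin [6] and Nane [21], we pass to first passage times. The tail estimates below are of the kind developed by Fristedt and Pruitt [12] and Jain and Pruitt [14].

Let $T_x$ be the first passage time of the coordinate $W_1$ over the level $x$. Then $U(x)=V(T_x)$ is a subordinator with Laplace exponent $\Psi=\sqrt{2\phi}$. For $M(t)=\max_{s\le\Lambda(t)}W_1(s)$,
$$\{M(t)>x\}\subset\{U(x)\le t\}\subset\{M(t)\ge x\}.\tag{4.1}$$

Take $t$ so large that $\ell(t)\ge1$. By concavity, $\Psi(\lambda)\le\max(1,\lambda t)\Psi(1/t)$. Therefore
$$1\le\psi(t)\Psi(1/t)\le1+\ell(t),\qquad\log\log\psi(t)=\ell(t)+O(1).\tag{4.2}$$
Concavity of $\phi$ also gives $\ell(at)\le a\ell(t)$ for $a\ge1$, whence
$$\psi(t)\le\psi(at)\le a\psi(t).\tag{4.3}$$
In particular $\psi$ is continuous and tends to infinity.

Since $\Psi$ is bounded and vanishes at zero, the infimum defining $x=\psi(t)$ is attained at some $\lambda>0$. There, with $\ell=\ell(t)$,
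$$x\Psi(\lambda)=\lambda t+\ell,\qquad x\Psi'(\lambda)=t,\qquad\lambda t\le\ell.\tag{4.4}$$
The last inequality follows from the first two and $\lambda\Psi'\le\Psi/2$.

*Upper bound.* For $a>1$,
$$\mathbf P(U(ax)\le t)\le e^{\lambda t-ax\Psi(\lambda)}\le e^{-a\ell}.$$
Choose $t_k$ with $\psi(t_k)=a^k$. By (4.2) these probabilities are $O(k^{-a})$. By (4.1), the Borel–Cantelli lemma and monotonicity, $\limsup M(t)/\psi(t)\le a^2$ almost surely. The same holds for the projection of $W$ on any unit vector. Using finite nets of the sphere and letting $a\downarrow1$, we obtain $\limsup W^*(\Lambda(t))/\psi(t)\le1$.

*Lower bound.* Fix $0<\varepsilon<1$ and put $y=(1-\varepsilon)x$. Let $Q$ be the probability measure with density $e^{y\Psi(\lambda)-\lambda U(y)}$. Under $Q$, the variable $\lambda U(y)$ has mean $(1-\varepsilon)\lambda t$ and variance
$$y\lambda^2|\Psi''(\lambda)|\le2y\Psi(\lambda)\le4\ell,$$
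where we used $u^2e^{-u}\le2(1-e^{-u})$. By the Markov and Chebyshev inequalities,
$$Q\Big((1-\varepsilon)\lambda t-\sqrt{8\ell/\varepsilon}\le\lambda U(y)\le\lambda t\Big)\ge\varepsilon/2 .$$
Hence, by (4.4),
$$\mathbf P\big(U((1-\varepsilon)\psi(t))\le t\big)\ge\frac\varepsilon2\exp\Big(-(1-\varepsilon)\ell-\sqrt{8\ell/\varepsilon}\Big).\tag{4.5}$$

For large $k$ choose $t_k$ with $\psi(t_k)=k!$, so that $\ell(t_k)\sim\log k$. Put $y_k=(1-\varepsilon)\sum_{j\le k}j!$ and
$$\mathcal A_k=\{U(y_k)-U(y_{k-1})\le t_k\},\qquad\mathcal B_k=\{U(y_{k-1})\le\varepsilon t_k\}.$$
The events $\mathcal A_k$ are independent, and $\sum\mathbf P(\mathcal A_k)=\infty$ by (4.5). By (4.2),
$$\mathbf P(\mathcal B_k^c)\le\frac{y_{k-1}\Psi(1/t_k)}{1-e^{-\varepsilon}}=O\Big(\frac{\log k}k\Big).$$
Moreover, $\mathcal B_k$ is independent of $(\mathcal A_j)_{j\ge k}$. Decomposing according to the last $k\in[m,n]$ for which $\mathcal A_k$ occurs gives
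$$\mathbf P\Big(\bigcup_{k=m}^n(\mathcal A_k\cap\mathcal B_k)\Big)\ge\inf_{k\ge m}\mathbf P(\mathcal B_k)\ \mathbf P\Big(\bigcup_{k=m}^n\mathcal A_k\Big).$$
Let $n\to\infty$ and then $m\to\infty$. It follows that, almost surely, $\mathcal A_k\cap\mathcal B_k$ occurs infinitely often. On this event $M((1+\varepsilon)t_k)\ge(1-\varepsilon)\psi(t_k)$. By (4.3), letting $\varepsilon\downarrow0$ gives $\limsup M(t)/\psi(t)\ge1$.

Theorem 1.1 now yields $\limsup X^*(t)/\psi(t)=\sigma$. Since $\psi$ increases to infinity, $X^*$ may be replaced by $|X|$. The statement for $S$ follows from (4.3) and the strong law for the Poisson process. $\Box$

**Proof of Corollary 1.1.** By (4.4),
$$\frac1{\psi(t)}=\sup_{0<y\le1}\frac{\Psi(y\ell/t)}{(1+y)\ell}.$$
Suppose that $\phi$ is regularly varying at zero with index $\alpha\in[0,1]$. Since $\ell/t\to0$, the functions $\Psi(y\ell/t)/\Psi(\ell/t)$, which are monotone in $y$ and at most one, converge to $y^{\alpha/2}$. Maximizing $y^{\alpha/2}/(1+y)$ gives, with $0^0=1$,
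$$\psi(t)\sim\frac2{\alpha^{\alpha/2}(2-\alpha)^{1-\alpha/2}}\cdot\frac{\ell(t)}{\sqrt{2\phi(\ell(t)/t)}}.\tag{4.6}$$
Now
$$\phi(\lambda)=d\,\mathbf E[c\,f(2\lambda/c)],\qquad f(a)=\int_0^\infty\frac{a\,\mathbf P(\mu>u)}{(1+au)^2}\,du,\tag{4.7}$$
and $f(2\lambda/c)\le Cf(\lambda)$ because $f$ is increasing and concave. By dominated convergence, in the four cases of the corollary $\phi(\lambda)$ is asymptotic at zero to
$$\kappa_\alpha\lambda^\alpha,\qquad2d\lambda\,\mathbf E\mu,\qquad2d\kappa\lambda\log(1/\lambda),\qquad\frac{d\kappa\,\mathbf Ec}{\log(1/\lambda)},$$
respectively. Substitute these into (4.6). $\Box$

## 5. Proof of Theorem 1.3

Put $a(t)=\mathbf P(\mu>t)^{-1/2}$ and $t_k=2^k$. The integral in the theorem is finite exactly when $\sum\beta^2(t_k)$ is. For large $t$, (4.7), (1.1) and regular variation give
$$\phi(1/t)\le Ca(t)^{-2},\qquad\Pi((t,2t])\ge C^{-1}\mathbf P(t<\mu\le2t)\ge C^{-2}a(t)^{-2}.\tag{5.1}$$
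By Theorem 1.1 we may work with $W^*(\Lambda(t))$.

Suppose first that the series converges. Let $T$ be the exit time of $W$ from the ball of radius $r$, so that $\mathbf ET=r^2/d$. By independence,
$$\mathbf P(W^*(\Lambda(t))<r)\le\mathbf P(V(T)>t)\le C\,\mathbf E\big(1-e^{-T\phi(1/t)}\big)\le Cr^2a(t)^{-2}.$$
Take $t=t_k$ and $r=Ra(t_k)\beta(t_k)$, with $R$ fixed. The probabilities are summable. By monotonicity and $a(t_{k+1})\le Ca(t_k)$, the lower limit is almost surely at least $R/C$. Since $R$ is arbitrary, it is infinite.

Now suppose that the series diverges, and put $s_k=a(t_k)^2\beta(t_k)^2$. Consider the event that $V$ has a jump with size in $(t_k,2t_k]$ by time $s_k$. These events are independent, because the ranges of sizes are disjoint. By (5.1) their probabilities are at least $C^{-1}\min(1,\beta^2(t_k))$ for large $k$. Hence they occur along an infinite sequence $(k_j)$ determined by $V$, and
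$$s_{k_j}\ge\Lambda(t_{k_j})\to\infty .$$

For any deterministic sequence $r_j\to\infty$ we have $\liminf W^*(r_j)/\sqrt{r_j}=0$ almost surely. Indeed, this lower limit is constant by the zero–one law, and by scaling and Fatou's lemma it is at most any given $\varepsilon>0$ with positive probability. Applying this conditionally on $V$, with $r_j=s_{k_j}$, gives
$$\liminf_{j\to\infty}\frac{W^*(\Lambda(t_{k_j}))}{a(t_{k_j})\beta(t_{k_j})}=0 .$$

Finally, almost surely $S^*(\lfloor t/2\rfloor)\le X^*(t)\le S^*(\lfloor2t\rfloor)$ for large $t$. Since $a$ is regularly varying and $\beta$ is nonincreasing, both conclusions pass to $S$. $\Box$
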